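# A Short Proof of the Trace Formula for Limit Elements of a Monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito attached to a finitely generated monoid $(\Gamma,G)$ the space $\Omega(\Gamma,G)$ of limits of the free energies of its balls. When this space is finite, his trace formula relates sums of limit elements to the values of a quotient of two growth series on their circle of convergence. We give a short, self-contained proof. Summation in blocks of one period produces a mean with positive weights, and the limit of this mean yields both the formula and the duality theorem behind it. The proof needs neither Saito's condition **I** nor a meromorphic continuation of the growth series.

**Contents**

1. Introduction
2. Free energies and connected subgraphs
3. The limit space $\Omega(\Gamma,G)$
4. Boundary values of the growth series
5. Concluding remarks and problems

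## §1. Introduction

A finite region $T$ of the Cayley graph of a monoid has, like a region of the lattice in the Ising model, a configuration sum $\mathcal A(T)$ and a free energy $\mathcal M(T)/\#T$, where $\mathcal M=\log\mathcal A$. Saito [Sa1] studied the set $\Omega(\Gamma,G)$ of accumulation points of the free energies of the balls $\Gamma_n$, together with the two series
$$P(t)=\sum_{n\ge0}\#\Gamma_n\,t^n,\qquad P\mathcal M(t)=\sum_{n\ge0}\mathcal M(\Gamma_n)\,t^n .$$
He mapped $\Omega(\Gamma,G)$ onto the space $\Omega(P)$ of *opposite series* of $P$. His main theorem [Sa1, §11.5, Theorem 6] concerns finite $\Omega(\Gamma,G)$. It expresses the sum over a fiber of this map, up to an explicit correction term, by the values of $P\mathcal M/P$ at the poles of $P$ of highest order on the circle of convergence.

The proof in [Sa1] has two long parts. The first obtains coordinates for free energies by constructing a Hopf algebra and determining its Lie-like elements. The second establishes a duality between the poles of $P$ and those of the opposite series. It uses partial fractions, a Vandermonde argument for exponential sums, a study of the poles of subseries of $P$, and a sharp lower bound for the coefficients. The duality is extended to complex series in [Sa2], again by operating on poles. The formula is restated in [Sa3], where the embeddability of $\Gamma$ in a group is relaxed. Calegari and Fujiwara [CaF] proved that $\Omega(P)$ is finite for hyperbolic groups. We know of no other proof of the trace formula.

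The present paper replaces the first part by one expansion of a logarithm and the second by one averaging identity. No result of the papers just cited is used. The sections proceed as follows.

In §2, we expand $\mathcal M(T)$ over the connected subgraphs of $T$. This is the linked cluster principle, and our induction is that of the additive lemma of Csikvári and Frenkel [CsF, §4]. As coordinates we take numbers of embeddings, as in [CaF], instead of numbers of subgraphs. This choice removes the need for condition **I**.

In §3, we show that a finite limit space is a single cycle. The two arguments there are adapted from Saito's [Sa1, (11.2.10) and §11.3 Lemma].

The main simplification is in §4. We cut $P\mathcal M$ into blocks of one period and divide by the part of $P$ supported on one residue class. Along the relevant radii, the quotient is a mean with positive weights, (4.1.3). Its limit gives the duality (4.2 Theorem) and the trace formula (4.3 Theorem).

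In §5, we discuss the hypotheses and the correction term. In particular, condition **I** fails for every one-ended group with torsion.

## §2. Free energies and connected subgraphs

We fix the setting and give coordinates on a linear space containing the free energies of all balls.

### 2.1. The setting

Let $\Gamma$ be an infinite monoid with a finite generating system $G\not\ni1$. Let $\Gamma_n$ be the set of products of at most $n$ elements of $G$, and put $\gamma_n:=\#\Gamma_n$. For $n<0$, put $\Gamma_n:=\emptyset$. For $n,k\ge0$ we have $\Gamma_n\Gamma_k=\Gamma_{n+k}$, so that
$$\gamma_n\le\gamma_{n+k}\le\gamma_n\gamma_k. \tag{2.1.1}$$
An element $g\in\Gamma_n\setminus\Gamma_{n-1}$ is *dead* if $g\Gamma_1\subset\Gamma_n$. Let $D$ be the set of dead elements.

**Assumptions.** In §§2–4 we assume the following two of Saito's hypotheses.

- **1.** $\Gamma$ is a submonoid of a group $\hat\Gamma$.
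- **S.** $\#(D\cap\Gamma_n)/\gamma_n\to0$ as $n\to\infty$.

In the Cayley graph, $\alpha,\beta\in\Gamma$ are adjacent if $\alpha^{-1}\beta\in G\cup G^{-1}$, and the pair $(\alpha,\beta)$ has the color $\alpha^{-1}\beta$. A subset of a graph is always regarded as an induced subgraph, and isomorphisms preserve colors. Connected graphs are non-empty.

A *configuration* is the isomorphism class $[T]$ of a finite graph with these colors and with valency at most $\#(G\cup G^{-1})$. Its degree is $\#T$, and there are finitely many configurations of each degree. Their product is the disjoint union. The formal sums of configurations form the algebra $\mathbb C[[\mathrm{Conf}]]$, which we give the topology of coefficientwise convergence. Put
$$\mathcal A(T):=\sum_{U\subset T}[U],\qquad \mathcal M(T):=\log\mathcal A(T).$$
On disjoint unions, $\mathcal A$ is multiplicative and hence $\mathcal M$ is additive.

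### 2.2. Expansion over connected subgraphs

For a finite graph $U$, put
$$\varphi(U):=\sum_{k\ge1}\frac{(-1)^{k-1}}k\sum_{U_1\cup\dots\cup U_k=U}[U_1]\cdots[U_k],$$
where the inner sum runs over ordered $k$-tuples of non-empty, possibly overlapping, subsets. The $k$th term has degree at least $k$, so the series is well defined.

**Lemma.** i) *$\varphi(U)$ has no term of degree less than $\#U$. If $U$ is connected, the only connected term of $\varphi(U)$ is $1\cdot[U]$.*

ii) *$\mathcal M(T)$ is the sum of $\varphi(U)$ over the connected subsets $U\subset T$.*

*Proof.* i) We have $\sum\#U_i\ge\#U$, and a product of $k\ge2$ non-empty configurations is disconnected.

ii) Expanding the logarithm and sorting the tuples by their union gives $\mathcal M(T)=\sum_{U\subset T}\varphi(U)$. It remains to show that $\varphi(T)=0$ when $T$ is a disjoint union of non-empty graphs $T'$ and $T''$. In that case,
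$$0=\mathcal M(T)-\mathcal M(T')-\mathcal M(T'')=\sum_{U\text{ meets }T'\text{ and }T''}\varphi(U).$$
Every $U$ in this sum is disconnected. By induction on $\#T$, the sum reduces to $\varphi(T)$. $\square$

### 2.3. Coordinates and the operator $\tau$

From now on, $F$ denotes a finite connected subset of $\Gamma$. Let $L$ be the space of all sums $v=\sum_{[F]}c_{[F]}\varphi(F)$ with $c_{[F]}\in\mathbb C$. By 2.2 Lemma i), $c_{[F]}$ is the coefficient of $[F]$ in $v$, and every coefficient of $v$ is a fixed finite linear combination of the $c_{[F]}$. Hence the coordinates
$$\langle F,v\rangle:=\#\mathrm{Aut}(F)\cdot c_{[F]}$$
identify $L$, with its topology, with a countable product of copies of $\mathbb C$.

By 2.2 Lemma ii), $\mathcal M(\Gamma_n)$ lies in $L$, and $\langle F,\mathcal M(\Gamma_n)\rangle$ is the number of isomorphisms $\psi$ from $F$ onto subsets of $\Gamma_n$. Such a $\psi$ satisfies $\psi(\alpha)^{-1}\psi(\beta)=\alpha^{-1}\beta$ on each edge. Thus $\psi(\alpha)\alpha^{-1}$ is constant on $F$, and $\psi$ is a left translation. Conversely, left translations preserve edges, non-edges and colors. Therefore
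$$\langle F,\mathcal M(\Gamma_n)\rangle=E_n(F):=\#\{g\in\hat\Gamma\mid gF\subset\Gamma_n\}\le\gamma_n, \tag{2.3.1}$$
with equality for $F=\Gamma_0=\{1\}$.

The set $F\Gamma_1$ is connected. Its class depends only on $[F]$, because isomorphisms are translations. So we may define a continuous linear map $\tau:L\to L$ by
$$\langle F,\tau v\rangle:=\langle F\Gamma_1,v\rangle. \tag{2.3.2}$$

## §3. The limit space $\Omega(\Gamma,G)$

We show that $\tau$ asymptotically lowers the radius of a ball by one, and deduce the periodicity of a finite limit space.

### 3.1. The shift relation

By (2.3.1), the free energies $\omega_n:=\mathcal M(\Gamma_n)/\gamma_n$ lie in the compact metrizable cube
$$K:=\{v\in L\mid \langle F,v\rangle\in[0,1]\text{ for all }F\}.$$

**Definition.** The *limit space* $\Omega=\Omega(\Gamma,G)$ is the set of accumulation points of the sequence $(\omega_n)$. The space $\Omega(P)$ of *opposite series* is the set of coefficientwise accumulation points in $\mathbb R[[s]]$ of the polynomials $\sum_{j=0}^n(\gamma_{n-j}/\gamma_n)s^j$.

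*Note.* This is the form of the definition in [Sa3, §2]. In [Sa1, (11.1.3)], one intersects the closure of $\{\omega_n\}$ with the kernel of the *kabi map*. That map is continuous and linear, and its components count, on $\mathcal M(T)$, the connected components of $T$ of each isomorphism type. Since $\Gamma_n$ is connected and $\gamma_n\to\infty$, it kills every accumulation point and no $\omega_n$. So the two definitions agree. For finite $\Gamma$, the space of [Sa1] is empty and there is nothing to prove.

**Lemma.** *Suppose $\omega_n\to\omega$ along a subsequence. Then, along the same subsequence and for each $j\ge0$,*
$$\frac{\mathcal M(\Gamma_{n-j})}{\gamma_n}\to\tau^j\omega,\qquad \frac{\gamma_{n-j}}{\gamma_n}\to\langle\Gamma_j,\omega\rangle>0. \tag{3.1.1}$$

*Proof.* If $gF\subset\Gamma_{n-1}$, then $gF\Gamma_1\subset\Gamma_n$. If $gF\Gamma_1\subset\Gamma_n$ but $gF\not\subset\Gamma_{n-1}$, then $g\alpha\in D\cap\Gamma_n$ for some $\alpha\in F$, and the pair $(\alpha,g\alpha)$ determines $g$. Hence
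$$0\le E_n(F\Gamma_1)-E_{n-1}(F)\le\#F\cdot\#(D\cap\Gamma_n).$$
By **S**, it follows that $\bigl(\tau\mathcal M(\Gamma_n)-\mathcal M(\Gamma_{n-1})\bigr)/\gamma_n\to0$. Since $\tau$ is continuous and $\gamma_{n-j}\le\gamma_n$, the first limit follows by induction on $j$. The second is its coordinate at $\Gamma_0$, and is at least $1/\gamma_j$ by (2.1.1). $\square$

In particular, $\pi(\omega):=\sum_{j\ge0}\langle\Gamma_j,\omega\rangle s^j$ defines Saito's map $\pi:\Omega\to\Omega(P)$. It is surjective because $K$ is compact.

### 3.2. Periodicity

From here to the end of §4, we assume that $\Omega$ is finite, and put $\tilde h:=\#\Omega$. For $e\in\mathbb Z$, let $N_e:=\{n\ge0\mid n\equiv e \bmod \tilde h\}$.

**Lemma.** *The sequence $(\omega_n)$ has a limit $\omega^{[e]}$ along each $N_e$, and $e\mapsto\omega^{[e]}$ induces a bijection $\mathbb Z/\tilde h\mathbb Z\to\Omega$.*

*Proof.* Put $f(\omega):=\tau\omega/\langle\Gamma_1,\omega\rangle$. By (3.1.1), if $\omega_n\to\omega$ along a subsequence, then $\omega_{n-1}\to f(\omega)$ along it. In particular, $f$ maps $\Omega$ to itself.

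Fix a metric on $K$, and let $w_n\in\Omega$ be a point nearest to $\omega_n$. By compactness, the distance between $\omega_n$ and $w_n$ tends to $0$. For each $\omega\in\Omega$, the set $\{n\mid w_n=\omega\}$ is infinite and $\omega_n\to\omega$ along it. Since $\Omega$ is finite, we obtain $w_{n-1}=f(w_n)$ for all large $n$.

Every point of $\Omega$ occurs infinitely often among the $w_{n-1}$. So $f$ is surjective, and hence a permutation. Thus $w_n=f^{-1}(w_{n-1})$ eventually runs around one cycle of $f$, and this cycle is all of $\Omega$. $\square$

### 3.3. Opposite series and trace elements

Put $a_j^{[e]}:=\langle\Gamma_j,\omega^{[e]}\rangle$, which is the limit of $\gamma_{n-j}/\gamma_n$ along $N_e$. From (3.1.1),
$$a_j^{[e]}=a_1^{[e]}a_1^{[e-1]}\cdots a_1^{[e-j+1]},\qquad \tau^j\omega^{[e]}=a_j^{[e]}\omega^{[e-j]}. \tag{3.3.1}$$
Let $h$ be the least period of $e\mapsto a_1^{[e]}$. It divides $\tilde h$, and we put $m:=\tilde h/h$. By (3.3.1), $\pi(\omega^{[e]})=\pi(\omega^{[e']})$ if and only if $e\equiv e'\bmod h$. So $\tilde h$ and $h$ are the minimal periods of $\Omega$ and $\Omega(P)$.

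The number $a_h^{[e]}$ is independent of $e$. Write it as $r^h$ with $r>0$. Then
$$\lim_{n\to\infty}\gamma_{n-h}/\gamma_n=r^h,\qquad a^{[e]}_{j+h}=r^ha_j^{[e]}. \tag{3.3.2}$$
Hence $\gamma_n^{1/n}\to1/r$, and $r$ is the radius of convergence of $P$. By (2.3.1), $P\mathcal M(t)$ converges absolutely in each coordinate for $|t|<r$. Letting $k\to\infty$ in $\gamma_{kn}^{1/k}\le\gamma_n$, we also get
$$\gamma_nr^n\ge1\qquad(n\ge0). \tag{3.3.3}$$

**Definition.** For $e\in\mathbb Z$, put
$$A^{[e]}(s):=\sum_{j=0}^{h-1}a_j^{[e]}s^j,\qquad \mathrm{Tr}^{[e]}:=\sum_{i=0}^{m-1}\omega^{[e-ih]}.$$
Thus $\pi(\omega^{[e]})=A^{[e]}(s)/(1-r^hs^h)$, and the *trace element* $\mathrm{Tr}^{[e]}$ is the sum over the fiber of $\pi$ above this series.

By (3.3.1), $\tau$ maps the finite-dimensional span of $\Omega$ onto itself. Let $\sigma$ be its inverse on that span. Then $\sigma\omega^{[e]}=\omega^{[e+1]}/a_1^{[e+1]}$, so $\sigma$ is the operator $\tilde\sigma$ of [Sa1, (11.5.3)].

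## §4. Boundary values of the growth series

We compute one radial limit and read off from it the duality and the trace formula. Throughout, $0<u<1$. Put
$$R:=\{x\in\mathbb C\mid x^h=r^h\},\qquad Q_x(s):=\sum_{j=0}^{h-1}(xs)^j=\frac{1-r^hs^h}{1-xs}\quad(x\in R).$$

### 4.1. Summation in blocks

We use the following classical Abelian theorem of Cesàro (cf. [PS, Part I, No. 85] and [Sa1, §10.6]).

**Fact.** *If $N\subset\mathbb Z_{\ge0}$ is infinite and the complex numbers $c_n$ tend to $c$ along $N$, then*
$$\lim_{u\uparrow1}\ \frac{\sum_{n\in N}c_n\gamma_n(ur)^n}{\sum_{n\in N}\gamma_n(ur)^n}=c .$$

*Proof.* The quotient is a mean of the $c_n$ with positive weights. Its denominator tends to infinity by (3.3.3), so the total weight of any finite set of indices tends to $0$. $\square$

Put $P_e(t):=\sum_{n\in N_e}\gamma_nt^n$. For $x\in R$ and $n\in N_e$, we have
$$(ux)^n=(x/r)^e(ur)^n,\qquad\text{and hence}\qquad P_e(ux)=(x/r)^eP_e(ur)\ne0. \tag{4.1.1}$$

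**Lemma.** *For $e\in\mathbb Z$ and $x\in R$,*
$$\lim_{u\uparrow1}\frac{P\mathcal M(ux)}{P_e(ux)}=Q_x(\sigma)\mathrm{Tr}^{[e]},\qquad \lim_{u\uparrow1}\frac{P(ux)}{P_e(ux)}=m\,A^{[e]}(x^{-1}). \tag{4.1.2}$$

*Proof.* Each non-negative integer is uniquely of the form $n-j$ with $n\in N_e$ and $0\le j<\tilde h$. Also, $\mathcal M(\Gamma_k)=0$ for $k<0$. Grouping the terms of $P\mathcal M$ accordingly and using (4.1.1), we obtain
$$\frac{P\mathcal M(ux)}{P_e(ux)}=\sum_{j=0}^{\tilde h-1}(ux)^{-j}\sum_{n\in N_e}\frac{\gamma_n(ur)^n}{P_e(ur)}\cdot\frac{\mathcal M(\Gamma_{n-j})}{\gamma_n}. \tag{4.1.3}$$
By (3.1.1) and the Fact, applied in each coordinate, this tends to
$$W:=\sum_{j=0}^{\tilde h-1}(\tau/x)^j\omega^{[e]}.$$
The coordinate of $P\mathcal M$ at $\Gamma_0$ is $P$. That of $W$ is $\sum_{j<\tilde h}a_j^{[e]}x^{-j}$, which equals $mA^{[e]}(x^{-1})$ by (3.3.2). This proves the second formula.

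By (3.3.1), $(\tau/x)^h\omega^{[e]}=\omega^{[e-h]}$ for every $e$. Hence $W=\sum_{j=0}^{h-1}(\tau/x)^j\mathrm{Tr}^{[e]}$, and $(\tau/x)^j\mathrm{Tr}^{[e]}$ depends only on the class of $j\in\mathbb Z$ modulo $h$. Replacing $j$ by $-j$ gives $W=Q_x(\sigma)\mathrm{Tr}^{[e]}$. $\square$

### 4.2. Duality

**Definition.** A point $x$ with $|x|=r$ is *dominant* if $P(ux)/P(ur)$ does not tend to $0$ as $u\uparrow1$. Let $V$ be the set of dominant points.

**Theorem (Duality).** i) *For every $e$, we have $V=\{x\in R\mid A^{[e]}(x^{-1})\neq0\}$.*

ii) *If $P$ extends meromorphically to a disc of radius greater than $r$, then $V$ is the set of its poles of highest order on $|t|=r$.*

*Proof.* i) We have $(r^h-t^h)P(t)=\sum_n\varepsilon_n\gamma_nt^n$, where $\varepsilon_n:=r^h-\gamma_{n-h}/\gamma_n\to0$. For $|x|=r$, the Fact applied to $|\varepsilon_n|$ gives
$$\bigl(r^h-(ux)^h\bigr)P(ux)/P(ur)\to0 .$$
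Hence $V\subset R$. For $x\in R$, we have $|P_e(ux)|=P_e(ur)$. So (4.1.2), used at $x$ and at $r$, gives
$$\frac{|P(ux)|}{P(ur)}\to\frac{|A^{[e]}(x^{-1})|}{A^{[e]}(r^{-1})},$$
where the last denominator is positive.

ii) For $|x|=r$, we have $|P(ux)|\sim C_x(1-u)^{-d_x}$, where $C_x>0$ and $d_x$ is the order of the pole at $x$ (with $d_x\le0$ at a regular point). By (3.3.3), $d_r>0$. Since $|P(ux)|\le P(ur)$, we have $d_x\le d_r$. Finally, $x$ is dominant exactly when $d_x=d_r$. $\square$

Following [Sa1], let $\delta(s)$ be the greatest common divisor of $A^{[e]}(s)$ and $1-r^hs^h$, normalized by $\delta(0)=1$, and put $\Delta^{op}(s):=(1-r^hs^h)/\delta(s)$. By i), independently of $e$,
$$\delta(s)=\prod_{x\in R\setminus V}(1-xs),\qquad \Delta^{op}(s)=\prod_{x\in V}(1-xs). \tag{4.2.1}$$
In case ii), Saito's polynomial $\Delta^{top}(t)$ of the poles of highest order is $\prod_{x\in V}(t-x)$. It is therefore reciprocal to $\Delta^{op}$, which is the relation [Sa1, (11.4.3)].

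### 4.3. The trace formula

**Theorem.** *Let $(\Gamma,G)$ satisfy Assumptions **1** and **S**, and let $\Omega(\Gamma,G)$ be finite. Then the limit*
$$Z(x):=\lim_{u\uparrow1}\frac{P\mathcal M(ux)}{P(ux)}$$
*exists for every $x\in V$. For every $[e]\in\mathbb Z/h\mathbb Z$,*
$$h\,\mathrm{Tr}^{[e]}-\Biggl(\sum_{\delta(x^{-1})=0}\frac{\delta(\sigma)}{1-x\sigma}\Biggr)\Delta^{op}(\sigma)\,\mathrm{Tr}^{[e]}
\;=\;m\sum_{x\in V}A^{[e]}(x^{-1})\,Z(x), \tag{4.3.1}$$
*where each fraction denotes the polynomial $\delta(s)/(1-xs)$ evaluated at $\sigma$. If $P$ extends meromorphically to a disc of radius greater than $r$, then $V$ is the set of roots of $\Delta^{top}$.*

*Proof.* For $x\in V$, we have $A^{[e]}(x^{-1})\neq0$ by the duality. Dividing the two limits in (4.1.2) shows that $Z(x)$ exists and that
$$Q_x(\sigma)\mathrm{Tr}^{[e]}=m\,A^{[e]}(x^{-1})\,Z(x).$$
For $x\in R\setminus V$, (4.2.1) gives the polynomial identity
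$$Q_x(s)=\frac{\delta(s)}{1-xs}\,\Delta^{op}(s).$$
Finally, $\sum_{x\in R}Q_x(s)=h$, since $\sum_{x\in R}x^j=0$ for $0<j<h$. Substituting $\sigma$ for $s$ and applying the result to $\mathrm{Tr}^{[e]}$ gives (4.3.1). The last statement is 4.2 Theorem ii). $\square$

*Note.* In the meromorphic case, (4.3.1) is formula (11.5.6) of [Sa1, Theorem 6], where $Z(x)$ is written $\frac{P\mathcal M(t)}{P(t)}\big|_{t=x}$. No continuation of $P\mathcal M$ is assumed there either, and the value is computed through the radial limit [Sa1, (10.6.4)]. If a coefficient of $P\mathcal M/P$ is meromorphic at $x$, the existence of $Z(x)$ shows that it is regular at $x$, and its ordinary value is the corresponding coefficient of $Z(x)$.

## §5. Concluding remarks and problems

**1.** Saito's condition **I** requires that $gF\Gamma_1=F\Gamma_1$ imply $gF=F$, for connected $F$ and $g\in\hat\Gamma$. It has not been used above. He asked whether every finitely generated infinite group has a generating system satisfying it [Sa1, §11.2, Remark 3]. The answer is negative.

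**Assertion.** *If a one-ended group $\Gamma$ contains an element $g\ne1$ of finite order, then **I** fails for every finite generating system $G$.*

*Proof.* First, $\Gamma\setminus\{1\}$ is connected. Otherwise it has a finite component, since $\Gamma$ has one end. Let $v$ be a vertex of that component farthest from $1$. Geodesics from $1$ to other vertices avoid $v$, so $\Gamma\setminus\{v\}$ is connected. This contradicts vertex transitivity.

Let $B$ be the union of the graph balls of one large radius about the powers of $g$. Then $gB=B$, and $B$ is connected. Moreover, $B$ contains $G\cup G^{-1}$ and paths that join these vertices while avoiding $1$. So $F:=B\setminus\{1\}$ is connected. Since $G\subset F$ and $1\in G^{-1}G\subset F\Gamma_1$, the set $F\Gamma_1$ equals $B\Gamma_1$, which is $g$-invariant. But $gF=B\setminus\{g\}\neq F$. $\square$

For example, $\mathbb Z^2\times\mathbb Z/2\mathbb Z$ with its standard symmetric generators violates **I**, yet 4.3 Theorem applies to it. It has no dead elements, and $\gamma_{n-k}/\gamma_n\to1$ for each $k$. Since $\gamma_{n-k}\le E_n(F)\le\gamma_n$ for $F\subset\Gamma_k$, its limit space is one point.

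**2.** Assumption **1** was used only in 2.3 and 3.1. If $E_n(F)$ is read as a number of embeddings, those arguments need just two properties of an embedding $\psi$ of $F$:

- it is determined by its value at any one vertex;
- it extends to an isomorphism $F\Gamma_1\to\psi(F)\Gamma_1$.

The first holds in every cancellative monoid, and the second is Assumption **H** of [Sa3, §2]. So the proof also covers cancellative monoids satisfying **H** and **S**.

**3.** Saito conjectures that the correction term in (4.3.1) vanishes [Sa3, §1]. This term is $\sum_{x\in R\setminus V}Q_x(\sigma)\mathrm{Tr}^{[e]}$. The summand for $x$ is annihilated by $1-x\sigma$, so the summands lie in distinct eigenspaces of $\sigma$. By (4.1.1) and (4.1.2), the conjecture amounts to a positive answer to the following question, which we leave open.

**Problem 1.** Does $P\mathcal M(ux)/P(ur)$ tend to $0$ as $u\uparrow1$, for every $x\in R\setminus V$?

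**4.** Assumption **S** entered only in 3.1 Lemma. It is a real restriction, since it fails for a Cayley graph of the $(2,3,7)$ triangle group [CaF, §6].

**Problem 2.** Does 3.2 Lemma remain true without **S**?
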